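# A short proof of the Hwang–The theorem on symmetries of (2,3,5)-distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hwang and The related the generic isotropy of a holomorphic (2,3,5)-distribution to the dimension of its symmetry algebra. Their proof uses rational curves on contact manifolds, a jet-determinacy theorem for parabolic geometries, and Cartan's symmetry gap. We replace all three by two elementary lemmas about a frame of the distribution. In a final section we also derive their correspondence between nontransitive distributions and Legendrian curves.

## 1. The theorem

Let $M$ be a connected complex 5-manifold and $D\subset TM$ a holomorphic (2,3,5)-distribution. This means that for every local frame $X,Y$ of $D$, the fields
$$X,\quad Y,\quad Z=[X,Y],\quad U=[X,Z],\quad V=[Y,Z]$$
form a frame of $TM$. We keep this notation throughout.

A *symmetry* is a local holomorphic vector field $\xi$ with $[\xi,D]\subset D$. Let $\mathfrak a_y$ be the Lie algebra of germs of symmetries at $y$, and let $\mathfrak a^0_y$ consist of those vanishing at $y$. Put
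$$n=\dim\mathfrak{aut}(D):=\min_{y\in M}\dim\mathfrak a_y,\qquad k=\dim\mathfrak{aut}(D)^0:=\min_{y\in M}\dim\mathfrak a^0_y .$$
We call $D$ *transitive* if $\mathfrak a_y$ spans $T_yM$ for some $y$.

**Theorem 1** (Hwang–The [HT, Theorem 1.2]).

- (i) If $k\ge1$, then $n\ge5$.
- (ii) If $k\ge2$, then $n\ge6$.
- (iii) If $k\ge3$, then $n=14$.
- (iv) If $D$ is nontransitive and $n=6$, then $k=2$.

### Previous work

The only complete proof I know is that of [HT]. It has three main ingredients:

1. The Hwang–Li correspondence [HL] between (2,3,5)-distributions and lines on contact 5-manifolds, with a chain argument on the resulting double fibration.
2. The effectiveness of the isotropy action on $\mathbb PD_y$ in the non-flat case. This is derived from the Kruglikov–The theorems on prolongation-rigidity and jet-determinacy [KT1, KT2].
3. The gap theorem, which says that $n\ge8$ implies flatness [C, KT1].

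Parts (iii) and (iv) also follow from [KT1] by a computation in the Lie algebra of $G_2$; see [T, §2]. The multiply-transitive cases can be read off from the classification begun in [C] and completed in [T].

### What is new

The statement is that of [HT]; the proof is new. It uses none of the three ingredients above, no classification, and no case analysis of root types. All the work takes place on $M$.

Lemma 2 bounds the isotropy by computing six brackets. It is an elementary substitute for prolongation-rigidity, and it reproves the gap theorem. Lemma 3 shows that nontrivial isotropy forces the generic orbits to have codimension at most one. It uses only the classical device of differentiating invariants.

### Background

We use two standard consequences of Cartan's solution of the equivalence problem, on which [HT] also rests.

**(A)** *The spaces $\mathfrak a_y$ are finite-dimensional, and a germ of a symmetry at a point of a coordinate ball extends uniquely to the ball.*

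Indeed, symmetries correspond to the parallel sections of a holomorphic connection on a rank 14 bundle [Č, Proposition 3.2]. Extend a parallel germ by parallel transport along segments from its base point. The extension is parallel by the identity theorem.

**(B)** *There is a holomorphic section $Q$ of $\operatorname{Sym}^4D^*$, the Cartan quartic, that is preserved by all symmetries. If $Q\equiv0$, then $D$ is locally equivalent to the flat model, for which $n=14$.* See [C], or [T, §§2–3].

By (A), $\dim\mathfrak a_y=n$ at every point. So if $r$ is the largest dimension of an orbit of the symmetries, then
$$n=r+k. \tag{1}$$
By semicontinuity, the orbit dimension equals $r$ on a nonempty open set. Transitivity means $r=5$.

## 2. The isotropy

Call a local frame $X,Y$ of $D$ *adapted* if, for every symmetry $\xi$, the bracket $[\xi,X]$ has no $X$-component. Thus
$$[\xi,X]=aY,\qquad [\xi,Y]=bX+cY, \tag{2}$$
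where the functions $a,b,c$ depend on $\xi$.

If $\xi(y)=0$, write $L_\xi$ for the endomorphism $W(y)\mapsto[\xi,W](y)$ of $T_yM$. The map $\xi\mapsto L_\xi|_{D_y}$ is a representation of $\mathfrak a^0_y$.

**Lemma 2.** *If there is an adapted frame near $y$, then this representation is faithful and $\dim\mathfrak a_y^0\le2$.*

*Proof.* For a symmetry $\xi$, write $\dot W=[\xi,W]$. The Jacobi identity and (2) give
$$
\begin{aligned}
\dot Z&=[\dot X,Y]+[X,\dot Y]=cZ+(Xb)X+(Xc-Ya)Y,\\
\dot U&=[\dot X,Z]+[X,\dot Z]=cU+aV+(2Xc-Ya)Z \pmod D,\\
\dot V&=[\dot Y,Z]+[Y,\dot Z]=bU+2cV+(Yc-Xb)Z \pmod D.
\end{aligned}\tag{3}
$$

Let $I\subset\mathcal O_y$ be the ideal generated by $a,b,c$ and all $\xi g$ with $g\in\mathcal O_y$. We claim that $X$ and $Y$ preserve $I$. For $P\in\{X,Y\}$, equation (2) gives
$$P(\xi g)=\xi(Pg)-\dot Pg\in I.$$
It remains to differentiate $a,b,c$.

Write $\equiv$ for equality modulo vector fields whose $U$- and $V$-coefficients lie in $I$. Then $\dot W\equiv0$ for every vector field $W$. Indeed, this holds for the five frame fields by (2) and (3), and $[\xi,gW]=(\xi g)W+g\dot W$. Also $[\dot P,W]\equiv0$, because $\dot P$ is a combination of $X,Y$ with coefficients in $I$. Hence
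$$[P,\dot W]=[\xi,[P,W]]-[\dot P,W]\equiv0 .$$
Substituting (3), we obtain
$$
\begin{aligned}
0&\equiv[X,\dot V]\equiv (Yc)\,U+2(Xc)\,V,\\
0&\equiv[X,\dot U]\equiv (3Xc-Ya)\,U+(Xa)\,V,\\
0&\equiv[Y,\dot V]\equiv (Yb)\,U+(3Yc-Xb)\,V.
\end{aligned}
$$
The first line gives $Xc,Yc\in I$. The other two then give $Xa,Ya,Xb,Yb\in I$. This proves the claim.

It follows that $Z,U,V$ preserve $I$ too, and hence so does every vector field. Now suppose that $\xi,a,b,c$ vanish at $y$. Then every element of $I$ vanishes at $y$ together with all its derivatives. So $I=0$, and $\xi=0$. This proves faithfulness.

Thus $\mathfrak a^0_y$ is isomorphic to a Lie algebra of matrices of the form $\begin{pmatrix}0&b\\a&c\end{pmatrix}$. The 3-dimensional space of all such matrices is not a Lie algebra, since $[E_{12},E_{21}]=\operatorname{diag}(1,-1)$. Hence $\dim\mathfrak a_y^0\le2$. ∎

## 3. The orbits

An *invariant* is a local holomorphic function killed by all symmetries. If $f$ is an invariant and $df|_D\ne0$ at a point, we can choose a frame nearby with
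$$Xf=1,\qquad Yf=0. \tag{4}$$
Then $[\xi,X]f=[\xi,Y]f=0$ for every symmetry $\xi$. So this frame is adapted, with $b=0$.

**Lemma 3.** *If $k\ge1$, then $r\ge4$.*

*Proof.* Assume $r<5$, and work on a small ball where the orbits have dimension $r$. By Frobenius' theorem, they are the common level sets of $5-r$ independent invariants. Let $f$ be one of these. Since $D$ is bracket-generating, $df|_D$ is not identically zero. After passing to a smaller ball, choose a frame as in (4).

*The field $Y$ kills every invariant $g$.* Otherwise $df,dg$ restrict to a coframe of $D$ on some open set. A field $P$ of the dual frame satisfies $[\xi,P]f=[\xi,P]g=0$, so $[\xi,P]=0$. The dual frame is therefore adapted with $a=b=c=0$, and Lemma 2 gives $k=0$, a contradiction.

*The field $X$ maps invariants to invariants*, because
$$\xi(Xg)=X(\xi g)+aYg=0 .$$

Hence every product of $X$'s and $Y$'s that contains a $Y$ kills all invariants. In particular, the four independent fields $Y,Z,U,V$ kill all invariants. They are therefore tangent to the orbits, and $r=4$. ∎

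## 4. Proof of Theorem 1

**(i), (ii).** If $k\ge1$, then $n\ge k+4$ by (1) and Lemma 3.

**(iii).** Suppose that $Q_y\ne0$ for some $y$. Choose a section $X$ of $D$ near $y$ with $Q(X,X,X,X)\ne0$. Dividing by a local fourth root, arrange that $Q(X,X,X,X)=1$. Let $Y$ span the kernel of $Q(X,X,X,\cdot)$ in $D$. Then $X,Y$ is a frame, and every symmetry satisfies
$$0=\xi\big(Q(X,X,X,X)\big)=4\,Q(X,X,X,[\xi,X]).$$
So the frame is adapted, and $k\le2$ by Lemma 2. Thus $k\ge3$ forces $Q\equiv0$, and then $n=14$ by (B).

**(iv).** Here $k=6-r\ge2$, while $k\le2$ by (iii). ∎

The proof of (iii) also shows that $n=r+k\le7$ whenever $D$ is not flat. This is Cartan's gap theorem.

## 5. Complement: the distributions in case (iv)

The proof of Theorem 1 is complete. We now use Lemma 2 and (3) to obtain the companion result [HT, Theorem 1.3].

Call $y$ *generic* if $\dim\mathfrak a^0_y=k$. Let $S=\mathbb C^4$. By a germ of a *nondegenerate Legendrian curve* we mean a germ $t\mapsto[\gamma(t)]\in\mathbb PS$ at $t=0$ with two properties:

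- $\gamma,\gamma',\gamma'',\gamma'''$ form a basis at $t=0$;
- $\sigma(\gamma,\gamma')\equiv0$ for some symplectic form $\sigma$.

The germ is *homogeneous* if some nonscalar $A\in\mathfrak{gl}(S)$ satisfies $A\gamma\in\langle\gamma,\gamma'\rangle$ for all $t$.

**Theorem 4** (Hwang–The). *Equivalence classes of germs, at generic points, of nontransitive (2,3,5)-distributions with $n=6$ are in natural bijection with projective equivalence classes of germs of nonhomogeneous nondegenerate Legendrian curves.*

*Proof.* For any skew form $\sigma$ with $\sigma(\gamma,\gamma')\equiv0$, differentiation gives
$$\sigma(\gamma,\gamma'')=0,\qquad \sigma(\gamma,\gamma''')=-\sigma(\gamma',\gamma'').$$
If $\gamma,\dots,\gamma'''$ is a basis, the Pfaffian of $\sigma$ in it is therefore $-\sigma(\gamma',\gamma'')^2$. If this vanishes at $t=0$, then $\sigma$ is degenerate, so it vanishes for all $t$. Then $\sigma(\gamma(t),\cdot)=0$ for all $t$, and $\sigma=0$.

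Thus a nondegenerate Legendrian curve determines $\sigma$ up to scale. In particular, the maps $A$ above are automatically conformally symplectic, as the definition in [HT] requires.

**Step 1: the model.** As in [HT, §5], we use a space of lines in a Heisenberg group. For now, assume only that $\sigma$ is skew, that $\sigma(\gamma,\gamma')\equiv0$, and that $\gamma,\gamma'$ are independent.

Let $\mathfrak h=S\oplus\mathbb Cz$, with $z$ central and $[u,v]=\sigma(u,v)z$, and let $H$ be its group. Regard $\gamma,\gamma',\dots$ as $t$-dependent left-invariant fields on $H\times\mathbb C$ near $(1,0)$. Let $\pi$ be the local quotient by the line field $\langle\gamma\rangle$.

Since $[\partial_t,\gamma]=\gamma'$ and $[\gamma,\gamma']=0$, the distribution $\langle\partial_t,\gamma,\gamma'\rangle$ descends to a rank 2 distribution $D_\gamma$. One round of brackets adds $\gamma''$. The next adds $\gamma'''$ and $\sigma(\gamma',\gamma'')z$. So $D_\gamma$ is a (2,3,5)-distribution exactly when $\gamma,\dots,\gamma'''$ is a basis and $\sigma$ is symplectic.

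Assume this in Steps 2 and 3. The germ of $D_\gamma$ then depends only on the projective class of the curve. Left translations are symmetries, and they are transitive on the level sets of $t$.

**Step 2: $D_\gamma$ is transitive if and only if $\gamma$ is homogeneous.** Suppose $A\gamma=\mu\gamma+\tau\gamma'$ with $A$ nonscalar. Then $\tau\not\equiv0$, since $\gamma$ lies in no proper eigenspace. The maps $e^{sA}$ preserve the curve and extend to automorphisms of $H$. They give a symmetry that moves $t$, so $D_\gamma$ is transitive.

Now suppose that $\gamma$ is nonhomogeneous. Since $[\partial_t,\gamma]=\gamma'$, the map $(g,t)\mapsto\langle\pi_*\partial_t\rangle$ identifies $H\times\mathbb C$ locally with $\mathbb PD_\gamma$. So every symmetry lifts to a field $\hat\xi$ preserving the vertical line field $\langle\gamma\rangle$ and the tautological plane field $\langle\partial_t,\gamma\rangle$.

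Brackets of length at most 4 in this plane field span $\langle\partial_t\rangle\oplus S$, whose Cauchy characteristic is $\langle\partial_t\rangle$. Hence $\hat\xi=\eta+\tau\partial_t$, where $\eta$ is a $t$-independent field on $H$ preserving the left-invariant distribution $S$.

For fixed $g$, define $A\in\mathfrak{gl}(S)$ by $Au=[\eta,u](g)$. The condition $[\hat\xi,\gamma]\in\langle\gamma\rangle$ gives
$$A\gamma+\tau\gamma'\in\langle\gamma\rangle .$$
So $A$ is scalar and $\tau=0$. Thus $t$ is an invariant, and $D_\gamma$ is nontransitive.

**Step 3: recovering the curve.** Let $\gamma$ be nonhomogeneous. All orbits have dimension 4, so all points are generic. By (4) with $f=t$ and Lemma 2, we have $n\le6$.

Left translations and Heisenberg dilations give an action of $\mathbb C\ltimes\mathfrak h$. It is effective, since $z$ acts nontrivially and lies in every nonzero ideal. So this is the full symmetry algebra $\mathfrak a$, and $n=6$.

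Now $\mathfrak h=[\mathfrak a,\mathfrak a]$, and its isotropy at $\pi(g,t)$ is $\mathbb C\operatorname{Ad}_g\gamma(t)$. The image of this line in $\mathfrak h/[\mathfrak h,\mathfrak h]=S$ is $\mathbb C\gamma(t)$. So the germ of $D_\gamma$ determines the projective class of the germ of $\gamma$.

**Step 4: every germ arises.** Let $D$ be nontransitive with $n=6$, and let $y$ be generic. By Theorem 1(iv), the orbits near $y$ are the level sets of a submersion $f$ with $f(y)=0$. We have $df|_{D_y}\ne0$, since otherwise the bracket-generating distribution $D$ would be tangent to the whole orbit of $y$. Choose a frame as in (4). Then $b=0$, and $Y,Z,U,V$ span $\ker df$.

By Lemma 2, $\mathfrak a^0_y$ has a basis $\delta,\nu$ whose values of $(a,c)$ at $y$ are $(0,1)$ and $(1,0)$. Faithfulness gives $[\delta,\nu]=\nu$. By (2) and (3), $\operatorname{ad}\delta$ acts on
$$\mathfrak a_y/\mathfrak a_y^0=\langle Y,Z,U,V\rangle_y$$
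by a triangular matrix with diagonal $1,1,1,2$. Its generalized eigenspaces for $0,1,2$ therefore give
$$\mathfrak a_y=\mathbb C\delta\oplus S\oplus\mathbb Cz,\qquad\dim S=4 .$$
Eigenvalues add under brackets. So $\mathfrak h=S\oplus\mathbb Cz$ is a subalgebra with $z$ central and $[u,v]=\sigma(u,v)z$ for some skew form $\sigma$. Near $y$, it spans $\ker df$.

The field $\delta$ is tangent to the level sets of $f$, and $L_\delta$ is invertible on $\ker df_y$. By the implicit function theorem, the zeros of $\delta$ form a curve $p(t)$ with $p(0)=y$ and $f(p(t))=t$. Its tangent line is $\ker L_\delta$. This line lies in $D$, since $L_\delta$ maps $D$ into $\langle Y\rangle$. In particular, $p'(0)=X(y)$.

The isotropy line of $\mathfrak h$ at $p(t)$ is stable under $\operatorname{ad}\delta$, and it equals $\mathbb C\nu$ at $t=0$. By continuity its eigenvalue is 1. So it is spanned by a holomorphic $\gamma(t)\in S$ with $\gamma(0)=\nu$. Differentiating $\gamma(t)|_{p(t)}=0$ gives
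$$\gamma'(t)|_{p(t)}=L_{\gamma(t)}\,p'(t)\in D_{p(t)} .$$
At $t=0$ this vector is $Y(y)$. So $\gamma,\gamma'$ are independent, and $p'(t)$ and $\gamma'(t)|_{p(t)}$ span $D_{p(t)}$.

Integrate $\mathfrak h$ to a local action of $H$. The map $(g,t)\mapsto g\cdot p(t)$ is an equivariant submersion with kernel $\langle\gamma\rangle$. It pulls $D$ back to $\langle\partial_t,\gamma,\gamma'\rangle$. The kernel preserves this pullback, so $[\gamma,\gamma']=\sigma(\gamma,\gamma')z$ lies in it. This forces $\sigma(\gamma,\gamma')=0$, and hence $D\cong D_\gamma$ near $y$. By Steps 1 and 2, $\gamma$ is a nonhomogeneous nondegenerate Legendrian curve. ∎
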